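\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Separable subgroups of $3$-manifold groups are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated subgroup of a finitely generated $3$-manifold group is separable if and only if it is the stabilizer of a vector in some finite-dimensional representation. Thus the spirality character of Liu and Sun is the only obstruction to being Zariski closed. For the trivial subgroup this is the linearity of $3$-manifold groups, which was recently completed by Wise and by Wu and Ye. A consequence is that every finitely generated separable subgroup can be separated in finite quotients of polynomial size.
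\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a finitely generated group $G$ is {\it separable} if it is an intersection of finite index subgroups. We say that $H$ is {\it algebraic} if it is the stabilizer of a vector in a finite-dimensional real representation of $G$. Algebraic subgroups are separable, but the second condition is much stronger, since one representation has to do the work of infinitely many finite quotients. For the trivial subgroup, the two conditions are residual finiteness and linearity.

Separability in $3$-manifold groups is well understood. All finitely generated subgroups are separable when the manifold is Seifert (Scott \cite{Sco}) or hyperbolic (Agol \cite{Agol}, Wise \cite{WiseBook}). For non-geometric manifolds this fails. Building on work of Rubinstein--Wang \cite{RW} and Liu \cite{Liu}, Sun \cite{Sun} attached a {\it generalized spirality character} to each finitely generated subgroup $H$. He proved that $H$ is separable exactly when this character is trivial, in which case $H$ is called {\it aspiral}.

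Much less is known about algebraic subgroups. Louder, McReynolds and Patel \cite{LMP} showed that finitely generated subgroups of free and surface groups are Zariski closed in suitable representations, and deduced polynomial bounds for separability. Kharlampovich and Vdovina \cite{KV} extended this to convex cocompact subgroups of virtually special groups. The case of Kleinian groups also follows from a theorem of Douba and Tsouvalas on linearity of doubles \cite{DT}. These results do not cover non-geometric manifolds, where a separable subgroup need not be a virtual retract and the ambient group need not be virtually special (see \cite{Dou}). There even the trivial subgroup remained open until Wise \cite{WiseLin} and Wu--Ye \cite{WY} proved that graph manifold groups are linear.

In this paper we treat all finitely generated subgroups of all $3$-manifold groups.

\begin{theorem}\label{main}
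Let $G$ be a finitely generated $3$-manifold group and let $H<G$ be a finitely generated subgroup. The following are equivalent.
\begin{enumerate}
\item $H$ is separable in $G$.
\item $H$ is algebraic in $G$.
\item There is a faithful representation $G\to\GL_N(\R)$ in which $H$ is the intersection of $G$ with a Zariski closed subgroup.
\item There are constants $N$ and $C$ with the following property. For each $g\in G\setminus H$ of word length at most $n$, where $n\geq2$, there are a prime $p\leq Cn\log n$ and a homomorphism $\pi:G\to\GL_N(\mathbb{F}_p)$ with $\pi(g)\notin\pi(H)$.
\end{enumerate}
\end{theorem}

So a finitely generated subgroup of a $3$-manifold group is either not separable at all, or separable in congruence quotients of polynomial size. Together with \cite[Theorem 1.3]{Sun}, we obtain a topological characterization of algebraic subgroups.

\begin{corollary}
Let $M$ be a compact, orientable, irreducible, $\partial$-irreducible $3$-manifold whose torus decomposition is nontrivial, and which is not a Sol manifold. A finitely generated subgroup of infinite index in $\pi_1(M)$ is algebraic if and only if it is aspiral.
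\end{corollary}

The representation in Theorem \ref{main} depends on $H$, and we give no bound on its dimension. The results of \cite{Sun} are an input to our proof, and we claim no novelty for the case $H=1$.

\bigskip

We now outline the proof for a closed non-geometric manifold. The subgroup $H$ acts cocompactly on a subtree $S$ of the Bass--Serre tree of the torus decomposition. The main task is to find an algebraic subgroup that virtually contains $H$ and still preserves $S$. We surround $S$ by {\it walls}, which are lifts of closed quasi-Fuchsian surfaces and of vertical tori. Suppose that an $H$-invariant matrix coefficient vanishes on the walls that cut $S$, but not on a wall $W$. By bending a representation along the walls, we find an algebraic subgroup that never carries $S$ across $W$. Bending with a transcendental parameter goes back to Shalen \cite{Sha}, and similar degree arguments appear in \cite{DT} and in Wise's work on linearity.

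Finite quotients deal with any finite number of walls. The difficulty is at a cusp where $H$ has less than full rank, since infinitely many walls are needed there, and some of their translates cut $S$ in every finite cover. We distinguish these walls by a cohomology class that measures how far they lie along the cusp. Such a class usually does not extend over the manifold. We show that it extends as a matrix coefficient: first through an affine action of the pieces visited by $H$, and then through Heisenberg groups and Dehn fillings in the remaining pieces.

Section \ref{pre} collects background material. Section \ref{bending} contains the bending argument, and Section \ref{extend} contains the extension results. In Section \ref{walls} we study walls. We prove the main case of Theorem \ref{main} in Section \ref{proof}, and the general case in Section \ref{general}.

\section{Preliminary}\label{pre}

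Representations are real and finite-dimensional. We write $E_{ij}$ for matrix units. For a homomorphism $\theta$ to $\R$, we write $U(\theta)$ for the $2$-dimensional representation $g\mapsto 1+\theta(g)E_{12}$. Multiplying $\theta$ by a nonzero number replaces $U(\theta)$ by a conjugate.

A {\it virtual class} on a group is a homomorphism from a finite index subgroup, its {\it domain}, to $\Q$. It {\it vanishes on} a subgroup $P$ if it vanishes on the intersection of $P$ with its domain. Its restriction to a free abelian subgroup will be regarded as a homomorphism on that whole subgroup.

\subsection{Algebraic subgroups}

\begin{lemma}\label{basic}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item Finite index subgroups and kernels of representations are algebraic. So are finite intersections and preimages of algebraic subgroups.
\item An algebraic subgroup of a finite index subgroup of $G$ is algebraic in $G$.
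\item If a finite index subgroup of $H$ is algebraic, then so is $H$.
\item If $H$ is separable and has finite index in an algebraic subgroup, then $H$ is algebraic.
\item If $G$ is linear, then its virtual retracts are algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, and (2) follows by inducing the representation. For (3), let $v\in V$ have stabilizer of finite index in $H$. Then $H$ is the stabilizer of the finite set $Hv$, and hence of $\prod_{w\in Hv}(w,1)$ in a symmetric power of $V\oplus\R$. For (4), intersect with a finite index subgroup that contains $H$ and misses the other cosets. For (5), let $r$ be a retraction and let $\rho$ be faithful. The image of $r$ is the stabilizer of the identity matrix under the action $X\mapsto\rho(g)X\rho(r(g))^{-1}$.
\end{proof}

The next lemma is the standard route from representations to effective separability; compare \cite{LMP}.

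\begin{lemma}\label{poly}
If $H$ is algebraic in a finitely generated group $G$, then condition (4) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $v$. The representation and $v$ are defined over a finite extension of some field $\Q(x_1,\dots,x_m)$. After restricting scalars, we may assume that $v$ has entries in $\Z[x]$, and that the generators and their inverses have entries in $D^{-1}\Z[x]$ for some polynomial $D$. If $g\notin H$ has length at most $n$, then a nonzero coordinate of $gv-v$ has the form $P/D^n$, where $P$ has degree $O(n)$ and coefficients of size $e^{O(n)}$. At some integer point of size $O(n)$, the value of $PD$ is a nonzero integer of size $e^{O(n\log n)}$. Some prime $p=O(n\log n)$ does not divide this integer. Specialize at that point and reduce modulo $p$.
\end{proof}

\subsection{Fuchsian and Kleinian groups}\label{kleinian}

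Let $\Gamma$ be a torsion-free non-uniform lattice in $\mathrm{Isom}_+(\HH^n)$, where $n=2$ or $3$. The stabilizer $\Gamma_p$ of a parabolic point $p$ acts on $\partial\HH^n\setminus\{p\}=\R^{n-1}$ as a lattice of translations. So a homomorphism $\Gamma_p\to\Q$ defines a linear function on $\R^{n-1}$. We will use the following facts; see \cite{AFW} for general background.

\begin{enumerate}
\item[(K1)] A finitely generated subgroup of $\Gamma$ is either geometrically finite, or $n=3$ and it is a virtual fiber. Geometrically finite subgroups are virtual retracts \cite{Hall,CDW,WiseBook}.

\item[(K2)] Products of finitely many finitely generated subgroups are closed in the profinite topology of $\Gamma$ \cite{RZ,MM}.

\item[(K3)] Every neighborhood of a point $\xi\in\partial\HH^n$ contains an open disc $D\ni\xi$ whose boundary is the limit set of a convex cocompact subgroup. This subgroup is cyclic if $n=2$, and is a closed quasi-Fuchsian surface group if $n=3$ \cite[Theorem 1.1]{CF}.

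\item[(K4)] Let $P<\Gamma$ be geometrically finite with limit set $\Lambda$. The parabolic points of $\Gamma$ in $\Lambda$ form finitely many $P$-orbits. Let $\cE$ be a union of finitely many $P$-orbits of parabolic points of $\Gamma$ that includes these. Then $\Lambda\cup\cE$ is closed, and $P\cap\Gamma_p$ acts cocompactly on $(\Lambda\cup\cE)\setminus\{p\}$ for each $p\in\cE$. Choose orbit representatives $p\in\cE$ and, for each, a basis of the homomorphisms $\theta:\Gamma_p\to\Q$ that vanish on $P\cap\Gamma_p$. For any $R$, the complement of $\Lambda\cup\cE$ is covered by the $P$-translates of a compact subset of that complement and of the finitely many sets $\{|\theta|>R\}$. This is the standard description of the ends of a geometrically finite quotient \cite{Bow}.

\item[(K5)] Let $n=3$, let $T_1,\dots,T_k$ represent the cusp subgroups, let $\theta_i:T_i\to\Q$ be homomorphisms (possibly zero), and let $K<\Gamma$ be convex cocompact. There are finite index subgroups $N_i<\ker\theta_i$ such that $\Gamma/\langle\!\langle N_1,\dots,N_k\rangle\!\rangle$ is word hyperbolic and virtually compact special, each $T_i/N_i$ embeds in it, and $K$ embeds as a quasiconvex subgroup \cite{Osin,AGM,WiseBook,Ein}. Quasiconvex subgroups of this quotient are virtual retracts \cite{HW}.
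\end{enumerate}

\begin{lemma}\label{cuspclass}
Let $P<\Gamma$ be geometrically finite, and let $p_1,\dots,p_k$ be parabolic points of $\Gamma$ in distinct $P$-orbits. Let $\theta_i:\Gamma_{p_i}\to\Q$ vanish on $P\cap\Gamma_{p_i}$.
\begin{enumerate}
\item There is a virtual class whose domain contains $P$, which vanishes on $P$, and which restricts to $\theta_i$ on each $\Gamma_{p_i}$.
\item If $K<\Gamma$ is convex cocompact, there is a virtual class that vanishes on both $P$ and $K$, and restricts to $\theta_1$ on $\Gamma_{p_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We apply \cite[Theorem 1.1]{MP} repeatedly, as in \cite[Section 5.1]{Sun}. This gives finite index subgroups $T_i<\Gamma_{p_i}$ containing $P\cap\Gamma_{p_i}$ such that $\langle P,T_1,\dots,T_k\rangle$ is geometrically finite, and is the amalgam of $P$ with the $T_i$ along the groups $P\cap\Gamma_{p_i}$. Define the class on this amalgam, and extend it by a virtual retraction.

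(2) Let $\psi$ be given by (1). By the virtual amalgam theorem \cite{BC,Min}, there are finite index subgroups $P'<P$ and $K'<K$ in the domain of $\psi$ such that $Q=\langle P',K'\rangle$ is geometrically finite, and each parabolic element of $Q$ is conjugate in $Q$ into $P'$. Then $\psi$ vanishes on the parabolic elements of $Q$, so $\theta_1$ vanishes on $Q\cap\Gamma_{p_1}$. Apply (1) to $Q$.
\end{proof}

\subsection{$3$-manifold topology}\label{setup}

Until Section \ref{general}, the manifold $M$ is closed, orientable and irreducible, and its torus decomposition is nontrivial. We assume that each piece is either hyperbolic or a product $\Sigma\times S^1$, where $\Sigma$ is orientable of positive genus. Every closed, orientable, irreducible, non-geometric $3$-manifold has such a finite cover, and the conditions pass to further finite covers.

Let $G=\pi_1(M)$, and let $T$ be the Bass--Serre tree of the torus decomposition. We write $G_x$ and $G_e\cong\Z^2$ for the stabilizers of a vertex and an edge. At a Seifert vertex, $f_x\in G_x$ denotes the fiber. If both ends of $e$ are Seifert, the two fibers are linearly independent in $G_e$.

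Put $\Gamma_x=G_x$ at a hyperbolic vertex and $\Gamma_x=G_x/\langle f_x\rangle$ at a Seifert vertex. We realize these groups as lattices as in Section \ref{kleinian}, equivariantly in $x$. The edges at $x$ are then identified with the parabolic points of $\Gamma_x$. We will often use the following fact \cite[Theorem A]{WZ}.

\begin{enumerate}
\item[(E)] Given finite index subgroups of finitely many vertex groups, there is a finite index normal subgroup of $G$ that meets each of these vertex groups inside the given subgroup.
\end{enumerate}

Fix a finitely generated {\it separable} subgroup $H<G$. The groups $H_x=H\cap G_x$ are finitely generated. Let $\bar H_x$ be the image of $H_x$ in $\Gamma_x$, and let $H_e=H\cap G_e$. We fix an $H$-invariant subtree $S\subset T$, with finite quotient and at least one edge, such that
\begin{equation}\label{full}
\text{for each vertex $x\in S$, every edge at $x$ in the limit set of $\bar H_x$ belongs to $S$.}
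\end{equation}
To obtain $S$, start with any $H$-cocompact subtree that has an edge, and add the edges required by \eqref{full}. By (K1) and (K4), this adds finitely many orbits. A new vertex $y$, attached along $e$, has $H_y<G_e$, so it requires no further edges. Let $\cE_x$ be the set of edges of $S$ at $x$.

Call a connected subgraph $Y$ of a graph {\it isolated} if each edge outside $Y$ has at most one end in $Y$, and each vertex outside $Y$ is joined to $Y$ by at most one edge. We take the following from \cite{Sun}.

\begin{theorem}[Sun]\label{sun}
\begin{enumerate}
\item Every finite index subgroup of $H$ is separable in $G$.
\item Every finite index subgroup of $G$ contains a finite index subgroup $G'$ such that $(H\cap G')\backslash S\to G'\backslash T$ is injective, with isolated image.
\end{enumerate}
\end{theorem}

Indeed, $H$ is aspiral by \cite[Theorem 1.3]{Sun}. Aspirality passes to finite index subgroups and finite covers \cite[Section 3.4]{Sun}, which gives (1). It also lets us assume that the almost fibered surface is orientable. The proof of \cite[Proposition 6.3]{Sun} then constructs a finite semi-cover whose dual graph is a prescribed, sufficiently large finite subgraph of $H\backslash T$. By \cite[Lemma 6.2]{Liu}, this semi-cover embeds in a finite cover of $M$ whose group contains $H$. This gives the injectivity in (2). A further finite cover of the dual graph, provided by M.~Hall's theorem \cite{Hall}, makes the image isolated.

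\section{Bending along a tree}\label{bending}

Let a finitely generated group $\Pi$ act without inversions on a tree $\cT$ that has more than one edge and finitely many orbits of edges. A real function on the edges of $\cT$ is {\it algebraic} if its $\Pi$-translates span a finite-dimensional space. Matrix coefficients give algebraic functions, and the algebraic functions form an algebra.

\begin{definition}
A {\it separating kernel} is a $\Pi$-invariant real function $B(\eps,\eps')$ on pairs of edges, such that each $B(\eps,\cdot)$ is algebraic, $B(\eps,\eps)=0$, and $B(\eps,\eps')\neq0$ whenever $\eps$ and $\eps'$ are distinct and adjacent.
\end{definition}

To construct one, it suffices to find, for one edge $\eps$ in each orbit, a matrix coefficient $\beta_\eps$ of $\Pi$ with these properties: it is bi-invariant under the stabilizer of $\eps$, it vanishes at $1$, and $\beta_\eps(g)\neq0$ whenever $g\eps\neq\eps$ is adjacent to $\eps$. Then we put $B(g\eps,g'\eps)=\beta_\eps(g^{-1}g')$, and $B=1$ on edges in different orbits.

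\begin{proposition}\label{bend}
Suppose that $\cT$ has a separating kernel. Let $A<\Pi$ preserve a subtree $\cS$, and let $F$ be an $A$-invariant algebraic function that vanishes on the edges of $\cS$. Then there is an algebraic subgroup $L<\Pi$ containing $A$ such that $F$ vanishes on all edges of the convex hull of $L\cS$.
\end{proposition}

\begin{proof}
Put $b_\eps=B(\eps,\cdot)$. Let $V$ be a finite-dimensional $\Pi$-invariant space of functions that contains $F$ and all $b_\eps$. Let $s\in\R$ be transcendental over the countable field generated by the values of $F$ and $B$. Define operators on $V$ by
$$z_\eps(f)=f+s\,f(\eps)\,b_\eps .$$
Since $b_\eps(\eps)=0$, the inverse of $z_\eps$ is obtained by changing the sign of $s$. Also $gz_\eps g^{-1}=z_{g\eps}$.

Orient the edges invariantly. If $\eps_1,\dots,\eps_k$ is the geodesic from a vertex $x$ to a vertex $y$, put $\tau(y,x)=z_{\eps_k}^{\pm1}\cdots z_{\eps_1}^{\pm1}$, with signs given by the orientations. Then $\tau(z,y)\tau(y,x)=\tau(z,x)$ and $g\tau(y,x)g^{-1}=\tau(gy,gx)$. Hence, for a fixed vertex $x_0\in\cS$,
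$$\rho(g)=\tau(x_0,gx_0)\circ g$$
is a representation of $\Pi$ on $V$. Let $L$ be the stabilizer of $F$ under $\rho$. For $y\in\cS$ we have $\tau(y,x_0)F=F$, and it follows that $A<L$.

Let $g\in L$ and $y\in\cS$. Then $\tau(gx_0,x_0)F=gF$, and therefore
$$\tau(gy,x_0)F=\tau(gy,gx_0)\,gF=g\,\tau(y,x_0)F=gF.$$
Let $\eps_1,\dots,\eps_k$ be the geodesic from $x_0$ to $gy$, and suppose that $\eps_i$ is its first edge with $F(\eps_i)\neq0$. The left side is then a polynomial in $s$ of degree $k-i+1\geq1$, with leading coefficient
$$\pm F(\eps_i)B(\eps_i,\eps_{i+1})\cdots B(\eps_{k-1},\eps_k)\,b_{\eps_k}\neq0 .$$
The right side does not involve $s$. This contradicts transcendence, so $F$ vanishes on the geodesic.
\end{proof}

\section{Extending representations from pieces of $M$}\label{extend}

\subsection{Unipotent boundary values}

For a connected subgraph $Y\subset G\backslash T$, let $G_Y$ be the fundamental group of the corresponding submanifold.

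\begin{lemma}\label{hypabsorb}
Let $\Gamma$, $T_i$ and $\theta_i$ be as in {\rm(K5)}. There are a finite index normal subgroup $\Gamma'<\Gamma$ and a homomorphism $\psi:\Gamma'\to\Q$ such that, for all $i$ and all $\gamma\in\Gamma$, the map $t\mapsto\psi(\gamma t\gamma^{-1})$ on $T_i\cap\Gamma'$ is $c\,\theta_i$ for some $c\neq0$.
\end{lemma}

\begin{proof}
Let $\bar\Gamma$ be the quotient from (K5). If $\theta_i\neq0$, then $\bar\Gamma$ virtually retracts onto an infinite cyclic subgroup of $T_i/N_i$. So there is a finite index normal subgroup $\bar\Gamma'<\bar\Gamma$ which, for each such $i$, has a class that is nonzero on $T_i/N_i$. Let $\Gamma'$ be its preimage.

If $\psi$ is pulled back from $H^1(\bar\Gamma';\Q)$, then $t\mapsto\psi(\gamma t\gamma^{-1})$ vanishes on $N_i$, so it is a multiple of $\theta_i$. When $\theta_i\neq0$, the coefficient is a nonzero linear function of $\psi$, as we see by conjugating the class above. There are finitely many of these linear functions, and we choose $\psi$ outside their kernels.
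\end{proof}

\begin{proposition}\label{absorb}
Let $Y\subset G\backslash T$ be isolated, and let $\sigma:G_Y\to\GL_2(\R)$ be a representation. Suppose that, for each edge $e$ leaving $Y$, the restriction $\sigma|_{G_e}$ is conjugate to $U(\theta_e)$ for some $\theta_e:G_e\to\Q$. Then there are a finite index subgroup $G'<G$ and a representation $G'\to\GL_3(\R)$ that agrees with $\sigma\oplus1$ on $G_Y\cap G'$. If all pieces of $M$ are Seifert, we can take $G'=G$.
\end{proposition}

\begin{proof}
For a Seifert vertex $z\notin Y$, put $a_z=\theta_e(f_z)$ if an edge $e$ joins $z$ to $Y$, and $a_z=0$ otherwise. For each edge $e$ with no end in $Y$, choose $\theta_e:G_e\to\Q$ such that $\theta_e(f_z)=a_z$ at each Seifert end $z$. This is possible because adjacent fibers are independent.

For a Seifert vertex $z\notin Y$, write
$$G_z=\Big\langle u_i,v_i,c_j\ \Big|\ \prod_i[u_i,v_i]\prod_jc_j=1\Big\rangle\times\langle f_z\rangle,$$
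where $c_j$ lies in the boundary subgroup $G_{e_j}$. The genus is positive, so we can map $G_z$ to the Heisenberg group by
\begin{equation}\label{heis}
\begin{aligned}
f_z&\mapsto1+a_zE_{13},& c_j&\mapsto1+\theta_{e_j}(c_j)E_{13},\\
u_1&\mapsto1-\Big(\sum_j\theta_{e_j}(c_j)\Big)E_{12},\quad& v_1&\mapsto1+E_{23},
\end{aligned}
\end{equation}
sending the other generators to $1$. The restriction to each $G_{e_j}$ is conjugate to $U(\theta_{e_j})\oplus1$.

For a hyperbolic vertex $z\notin Y$, Lemma \ref{hypabsorb} gives a representation $U(\psi)\oplus1$ of a finite index normal subgroup of $G_z$. On every elevation of a cusp $G_e$, it is conjugate to the restriction of $U(\theta_e)\oplus1$.

By (E), there is a finite regular cover of $M$ in which the pieces over hyperbolic vertices factor through these covers. Pull back $\sigma\oplus1$ and the representations just constructed. On each remaining torus, the representations from the two sides are conjugate. They therefore glue to a representation of the fundamental group of the cover.
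\end{proof}

\subsection{Classes that vanish on $H$}

Call a vertex $y\in S$ {\it horizontal} if it is hyperbolic and $H_y$ is a virtual fiber, or if it is Seifert and $H_y\cap\langle f_y\rangle=1$. Call an edge $e$ of $S$ a {\it torus}, {\it cylinder} or {\it plane} edge if $H_e$ has rank $2$, $1$ or $0$. No torus edge has a horizontal end.

At a horizontal hyperbolic vertex, all edges are cylinder edges. The virtual classes that vanish on $H_y$ are then the multiples of the fibration class, which is nonzero on every cusp. The other vertices are more flexible.

\begin{lemma}\label{local}
Let $y\in S$ be a vertex that is not horizontal hyperbolic. For representatives $e$ of some of the $H_y$-orbits in $\cE_y$, let $\theta_e:G_e\to\Q$ vanish on $H_e$. If $y$ is Seifert, assume that $a=\theta_e(f_y)$ does not depend on $e$. Then there is a virtual class on $G_y$ whose domain contains $H_y$, which vanishes on $H_y$, and which restricts to each $\theta_e$.
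\end{lemma}

\begin{proof}
If $y$ is hyperbolic, or if $a=0$, apply Lemma \ref{cuspclass}(1) to $\bar H_y<\Gamma_y$. If $a\neq0$, then $H_y\cap\langle f_y\rangle=1$. So $H_y<\Gamma_y\times\langle f_y\rangle$ is the graph of a homomorphism $\mu:\bar H_y\to\Z$. For a virtual retraction $r$ onto $\bar H_y$, the class $\eta(\gamma f_y^k)=k-\mu(r(\gamma))$ vanishes on $H_y$ and has $\eta(f_y)=1$. Subtracting $a\eta$ reduces us to the case $a=0$.
\end{proof}

\begin{proposition}\label{classextend}
Let $x$ be a vertex of $S$, and let $\phi$ be a virtual class on $G_x$ that vanishes on $H_x$. There are a finite index subgroup $G'<G$, a representation $V$ of $G'$, a covector $\lambda\in V^*$ fixed by $H\cap G'$, and a vector $u\in V$, with the following property. Every $g\in G'\cap G_x$ lies in the domain of $\phi$ and satisfies
$$\lambda(gu)=\phi(g),\qquad\text{and}\qquad gu=u\ \text{ if }\ \phi(g)=0 .$$
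\end{proposition}

\begin{proof}
{\bf Step I. Choice of a finite index subgroup of $H$.}
Collapse all cylinder edges of $S$ that join two horizontal vertices. Call the preimage of a vertex of the resulting tree a {\it cluster}. Choose a finite index subgroup $H_1<H$ such that $H_1\cap G_x$ lies in the domain of $\phi$. By passing to a cover of a finite graph, we can also assume that the quotient of the collapsed tree by $H_1$ has no loops and no multiple edges.

\smallskip
{\bf Step II. Choice of values on the edges.}
We will choose, $H_1$-equivariantly and up to nonzero factors, a homomorphism $\theta_e:G_e\to\Q$ vanishing on $H_e$ for each edge $e$ of $S$. Say that $\theta_e$ is {\it active} at a horizontal end $y$ if $y$ is hyperbolic and $\theta_e\neq0$, or if $y$ is Seifert and $\theta_e(f_y)\neq0$. On a cylinder edge, $\theta_e$ is unique up to a factor, and it is active exactly when it is nonzero. We require the following.
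\begin{enumerate}
\item[(a)] For $e\in\cE_x$, we have $\theta_e=\phi|_{G_e}$.
\item[(b)] At each horizontal vertex, either all $\theta_e$ are active or none is.
\end{enumerate}

We first label each cluster of horizontal vertices as active or inactive. If $x$ is horizontal, then (a) implies (b) at $x$, and this labels the cluster of $x$. If an edge $e\in\cE_x$ leads to a horizontal vertex in another cluster, label that cluster according to whether $\phi|_{G_e}$ is active at this vertex. Extend the labels equivariantly. There is no conflict, because the quotient graph has no loops or multiple edges. All other clusters are inactive.

Now define $\theta_e$ by (a) on the $H_1$-translates of edges at $x$. If both ends of such an edge lie in $H_1x$, then it is a cylinder edge inside a cluster, and the two definitions agree up to a nonzero factor. On the other edges, proceed as follows. On a torus edge, put $\theta_e=0$. On a cylinder edge, take $\theta_e\neq0$ exactly when an end lies in an active cluster; if both ends are horizontal, they have the same label. On a plane edge, every horizontal end is Seifert, and we prescribe $\theta_e$ on the one or two fibers according to the labels. Then (a) and (b) hold.

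\smallskip
{\bf Step III. Choice of classes on the vertices.}
For each $H_1$-orbit of vertices of $S$, we choose a representative $y$ and a virtual class $\phi_y$ on $G_y$. It should vanish on $H_y$ and restrict to a nonzero multiple of $\theta_e$ for every $e\in\cE_y$. Take $\phi_x=\phi$. At a horizontal hyperbolic vertex, take the fibration class or zero. At every other vertex, apply Lemma \ref{local} to $H_1$. For an active Seifert vertex we first rescale so that $\theta_e(f_y)=1$, and for all other Seifert vertices we have $\theta_e(f_y)=0$. Translating by elements of $H_1$ gives classes at all vertices of $S$.

By (E) and Theorem \ref{sun}, there is a finite index subgroup $G_2<G$ such that $H_2=H\cap G_2$ lies in $H_1$, each $G_2\cap G_y$ lies in the domain of $\phi_y$, and $Y=H_2\backslash S$ is an isolated subgraph of $G_2\backslash T$.

\smallskip
{\bf Step IV. An affine action.}
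Lift a maximal tree of $Y$ to a subtree of $S$ containing $x$. The group $(G_2)_Y$ is the fundamental group of a graph of groups over $Y$, with vertex groups $G_2\cap G_y$, and we can choose its stable letters in $H_2$. The group $H_2$ is generated by these stable letters and the groups $H_2\cap G_y$.

On each edge of $Y$, the classes from the two ends are nonzero multiples of each other, or both vanish. Rescale the classes $\phi_y$ with $y\neq x$ so that they agree along the maximal tree. Let $G_2\cap G_y$ act on $\R$ by the translations $\phi_y$. Let each stable letter act by multiplication by the ratio of the two classes on its edge, or trivially if both vanish. This defines an affine action of $(G_2)_Y$ in which $H_2$ fixes $0$.

Regard this action as a representation $\sigma$ by upper triangular matrices with bottom row $(0,1)$. Then $H_2$ fixes the second basis vector $v$, and $\sigma=U(\phi_y)$ on each vertex group. Proposition \ref{absorb}, applied to $G_2$, extends $\sigma\oplus1$ to a finite index subgroup $G'$. Let $V$ be the dual representation, let $\lambda=v\in V^*$, and let $u\in V$ be minus the first coordinate function. For $g\in G'\cap G_x$ we get $\lambda(gu)=u(g^{-1}v)=\phi(g)$, and $g$ acts trivially if $\phi(g)=0$.
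\end{proof}

\section{Walls}\label{walls}

Let $D$ be a disc for $\Gamma_x$ as in (K3), and let $K$ be its stabilizer in $G_x$. If $x$ is hyperbolic, choose a $K$-invariant, properly embedded plane $W\subset\HH^3$ with compact quotient. If $x$ is Seifert, let $W$ be the vertical plane over the geodesic joining the two points of $\partial D$. We regard $W$ as lying in the piece of the universal cover $\tilde M$ that corresponds to $x$, and call it a {\it wall at $x$}. We write $D_W=D$ and $K_W=K$.

Each edge of $T$ corresponds to a plane in $\tilde M$, so it lies on one side of $W$. Two edges at $x$ lie on opposite sides exactly when one of them is in $D_W$ and the other is not.

\subsection{Separating kernels for walls}

\begin{lemma}\label{kernel}
For each wall $W$, there is a finite index normal subgroup $G_W<G$ with the following properties. The $G_W$-translates of $W$ by elements outside $K_W$ are disjoint from $W$. Moreover, there is a separating kernel on the tree $\cT$ dual to the planes in $G_WW$, together with the lifts of the decomposition tori in case $M$ is a graph manifold.
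\end{lemma}

\begin{proof}
Let $W$ be a wall at $x$, and put $K=K_W$. Since $K$ is separable in $G_x$, the compact surface $K\backslash W$ embeds in a finite cover of its piece. By (E), the first property holds for all sufficiently deep finite index normal subgroups. It remains to find the functions $\beta_\eps$ of Section \ref{bending}.

\smallskip
{\it Case A. $M$ has a hyperbolic piece.}
Then $G$ is virtually special \cite{PW}, so it has a faithful unitary representation $\rho$ (Agol; see \cite[Section 1]{DT}). We use the Hilbert--Schmidt norm. If $x$ is Seifert, choose $d\in K\setminus\langle f_x\rangle$. Its centralizer in $G$ is $K$, so we can take
$$\beta(g)=\|\rho(gdg^{-1})-\rho(d)\|^2 .$$

If $x$ is hyperbolic, apply (K5) with all $\theta_i=0$. The quotient $\bar\Gamma$ of $G_x$ has a torsion-free normal subgroup of finite index, and the cusp groups have finite images in $\bar\Gamma$. By (E), there is a finite index subgroup $G'<G$ such that all cusp groups of $G'\cap G_x$ map trivially to $\bar\Gamma$. We extend $G'\cap G_x\to\bar\Gamma$ to $G'$ by killing the other vertex groups and the stable letters. Composing with a virtual retraction onto $K$, we obtain, for $G_W$ deep enough, a homomorphism $r:G_W\to K$ that is the identity on $K\cap G_W$. We take
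$$\beta(g)=\|\rho(g)-\rho(r(g))\|^2 .$$
In both cases $\beta$ is bi-invariant under $K\cap G_W$, and vanishes exactly on this subgroup.

\smallskip
{\it Case B. $M$ is a graph manifold.}
Lift the free groups $\Gamma_y$ to $\mathrm{SL}_2(\R)$, which gives representations $\sigma_y$ of the vertex groups. Choose $G_W$ deep enough that its edge groups consist of squares of elements of the groups $G_e$. Then $\sigma_y$ restricts on each of them to a conjugate of some $U(\theta)$ with $\theta$ rational. By passing to a characteristic cover of the dual graph, we can also assume that $G_W\backslash T$ has no loops or multiple edges. Each vertex is now isolated. By Proposition \ref{absorb}, each $\sigma_y\oplus1$ extends to a representation $\rho_y$ of $G_W$.

For an edge $e$ of $T$ with an end $y$, choose a basis in which $G_W\cap G_e$ acts under $\rho_y$ by matrices $1+\theta E_{12}$. The entry $\rho_y(g)_{21}$ is bi-invariant under this group, and is nonzero for $g\in(G_W\cap G_y)\setminus G_e$. Let $\beta_e$ be the sum of the squares of these entries for the two ends of $e$. For $W$, choose a basis in which $\rho_x(K\cap G_W)$ is diagonal, and put $\beta_W(g)=\rho_x(g)_{12}\,\rho_x(g)_{21}$. This function is bi-invariant. It is nonzero on $(G_W\cap G_x)\setminus K$, since distinct axes of a Fuchsian group have no common endpoint.

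If $g$ moves an edge of $\cT$ to an adjacent edge, then $g$ fixes the vertex of $T$ whose piece meets both. So these functions have the required properties.
\end{proof}

\subsection{Blocked walls}

A wall is {\it inner} if it separates two edges of $S$. An inner wall lies at a vertex $x\in S$, and separates two points of $\cE_x$.

The inner translates of a given wall form finitely many $H$-orbits. Indeed, since $H$ is finitely generated, the edges of $S$ are the vertices of a connected graph on which $H$ acts cocompactly. Each inner wall separates two adjacent vertices of this graph, and only finitely many translates of a wall separate two given edges of $T$.

\begin{definition}
A set of walls is {\it blocked} if there is an algebraic subgroup $L<G$, containing a finite index subgroup of $H$, such that no wall in the set separates two edges of $LS$.
\end{definition}

A finite union of blocked sets is blocked, by intersecting the subgroups $L$. If $\mathcal{B}$ is blocked, then so is $H\mathcal{B}$: we replace $L$ by $\bigcap_{h\in H}hLh^{-1}$, which is a finite intersection.

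\begin{lemma}\label{block}
Let $W$ be a wall, let $G'<G$ have finite index, and let $V$ be a representation of $G'$. Suppose that $\lambda\in V^*$ is fixed by $H\cap G'$, and that $u\in V$ is fixed by $K_W\cap G'$. Put $F(gW)=\lambda(gu)$ for $g\in G'$. Then $F$ takes a finite set $Z$ of values on the inner walls in $G'W$, and $\{W'\in G'W: F(W')\notin Z\}$ is blocked.
\end{lemma}

\begin{proof}
The function $F$ is invariant under $H\cap G'$, so $Z$ is finite. Put $F_1=\prod_{z\in Z}(F-z)$. The set $G'W$ meets finitely many $G_W$-orbits, and it suffices to treat one of them. Since $G_W$ is normal, Lemma \ref{kernel} gives a tree $\cT$ with a separating kernel for this orbit.

Let $\Pi=G'\cap G_W$. Regard $F_1$ as a function on the edges of $\cT$, equal to zero on those outside $G'W$. Let $\cS$ be the convex hull in $\cT$ of the images of the planes that correspond to edges of $S$. The walls that appear as edges of $\cS$ are inner, so $F_1$ vanishes on $\cS$. Now apply Proposition \ref{bend} with $A=H\cap\Pi$, and Lemma \ref{basic}(2).
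\end{proof}

\begin{lemma}\label{outer}
Let $W$ be a wall at $x\in S$, and let $A<\Gamma_x$ be finitely generated. If no wall in $AW$ is inner, then $AW$ is blocked.
\end{lemma}

\begin{proof}
Let $K$ be the image of $K_W$ in $\Gamma_x$. The elements $\gamma\in\Gamma_x$ for which $\gamma W$ is inner form finitely many double cosets $\bar H_x\gamma_iK$, and these are disjoint from $A$. By (K2), there is a finite index normal subgroup $\Gamma^0<\Gamma_x$ that misses all the sets $A\bar H_x\gamma_iK$. Then no wall in $\Gamma^0AW$ is inner.

By (E) and Theorem \ref{sun}, choose $G'$ such that $G'\cap G_x$ maps into $\Gamma^0$, and $(H\cap G')\backslash S$ embeds in $G'\backslash T$. Suppose that $gaW$ is inner, with $g\in G'$ and $a\in A$. Then $gx\in S$, so $gx=hx$ for some $h\in H\cap G'$. Hence $h^{-1}gaW$ is an inner wall in $\Gamma^0AW$, which is impossible.

So $AW$ is contained in finitely many $G'$-orbits, none of which contains an inner wall. Apply Lemma \ref{block} to each orbit, with $F=1$.
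\end{proof}

The next lemma deals with families of walls that do include inner ones.

\begin{lemma}\label{cusp}
Let $x\in S$ have $\bar H_x$ geometrically finite, and let $p\in\cE_x$. Write $\Gamma=\Gamma_x$ and $P=\bar H_x$. Let $\theta:\Gamma_p\to\Q$ vanish on $P\cap\Gamma_p$, and let $W$ be a wall at $x$ such that $D_W$ is bounded in $\partial\HH^n\setminus\{p\}=\R^{n-1}$. Then $\{tW: t\in\Gamma_p,\ |\theta(t)|\geq R\}$ is blocked for some $R$.
\end{lemma}

\begin{proof}
If $tW$ is inner, then $tD_W$ meets $\cE_x\setminus\{p\}$. By (K4), all such $t$ lie in finitely many cosets $(P\cap\Gamma_p)t_j$. For each $j$, Lemma \ref{cuspclass}(2) gives a virtual class $\phi_j$ on $\Gamma$ that vanishes on $P$ and on the stabilizer of $t_jW$, and restricts to $\theta$ on $\Gamma_p$. Let $A$ be the intersection of $\Gamma_p$ with the domains of all the $\phi_j$. We treat the finitely many cosets of $A$ in $\Gamma_p$ separately.

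If $AtW$ contains no inner wall, it is blocked by Lemma \ref{outer}. Every other coset is a translate of some $At_j$ by an element of $P\cap\Gamma_p$. Such a translation does not change $\theta$, and it preserves blocked sets. So it suffices to consider $At_j$.

Pull $\phi_j$ back to $G_x$, and take $G'$, $\lambda$ and $u$ from Proposition \ref{classextend}. Let $A'$ be the intersection of $A$ with the image of $G'\cap G_x$. Then $At_jW$ is a finite union of sets $A'W'$, where $W'=at_jW$ and $a\in A$. As $a$ lies in the domain of $\phi_j$, this class vanishes on $K_{W'}$. Hence $K_{W'}\cap G'$ fixes $u$, and Lemma \ref{block} applies to $W'$. Its function $F$ satisfies
$$F(a'W')=\phi_j(a')=\theta(a')\qquad\text{for }a'\in A'.$$
So the walls $a'W'$ with $|\theta(a')|$ large enough form a blocked set.
\end{proof}

\section{Separability implies algebraicity}\label{proof}

We keep the notation of Section \ref{setup}.

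\begin{proposition}\label{preserve}
There is an algebraic subgroup $L<G$ that contains a finite index subgroup of $H$ and preserves $S$.
\end{proposition}

\begin{proof}
Let $x\in S$. We first find a blocked set of walls at $x$ such that each edge at $x$ outside $S$ is separated from an edge of $\cE_x$ by one of these walls. If the limit set $\Lambda$ of $\bar H_x$ is the whole sphere, there is no such edge, by \eqref{full}. Otherwise $\bar H_x$ is geometrically finite, and \eqref{full} shows that the edges in question lie outside $\Lambda\cup\cE_x$. We use the description of this complement in (K4).

Consider one of the finitely many pairs $(p,\theta)$ in (K4). By (K3), a compact fundamental domain for $\Gamma_p$ in $\R^{n-1}$ is covered by finitely many bounded discs $D_W$. Apply Lemma \ref{cusp} to each of these walls. We obtain a blocked set of walls whose discs miss $p$ and cover $\{|\theta|>R\}$ for some $R$. Choose one $R$ that works for all pairs.

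For this $R$, (K4) provides a compact set $C$ disjoint from the closed set $\Lambda\cup\cE_x$. By (K3), we can cover $C$ by finitely many discs $D_W$ that miss $\cE_x$. These walls are not inner, so they are blocked by Lemma \ref{outer}, with $A=1$. The $H_x$-translates of all the walls we have chosen form the required set.

Do this for one vertex in each $H$-orbit, and take the $H$-translates of all the resulting walls. This set is blocked by some algebraic subgroup $L$. Suppose that $LS$ contains an edge $e\notin S$. The geodesic from $S$ to $e$ leaves $S$ at some vertex $x$, along an edge $\xi\notin\cE_x$. One of our walls at $x$ separates $\xi$, and hence $e$, from an edge of $S$. This contradicts the choice of $L$.
\end{proof}

\begin{theorem}\label{closedcase}
The subgroup $H$ is algebraic in $G$.
\end{theorem}

\begin{proof}
Let $L$ be given by Proposition \ref{preserve}. Take an edge $e$ of $S$ with an end $x$, and a homomorphism $\theta:G_e\to\Q$ that vanishes on $H_e$. There is a virtual class $\phi$ on $G_x$ that vanishes on $H_x$ and restricts to $\theta$. This follows from Lemma \ref{local}, except at a horizontal hyperbolic vertex, where we use a multiple of the fibration class.

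Take $G'$, $\lambda$ and $u$ from Proposition \ref{classextend}. The stabilizer of $\lambda$ in $G'$ is algebraic and contains $H\cap G'$. If $g\in G_e$ lies in this stabilizer, then $\theta(g)=\lambda(gu)=\lambda(u)=0$.

Intersect $L$ with these stabilizers, as $e$ runs over representatives of the $H$-orbits of edges and $\theta$ runs over a basis of the homomorphisms that vanish on $H_e$. Then intersect the finitely many $H$-conjugates of the result. We obtain an algebraic subgroup $L'$ that preserves $S$, such that $H'=H\cap L'$ has finite index in $H$, and $H'\cap G_e$ has finite index in $L'\cap G_e$ for every edge $e$ of $S$. Since $H'$ has finitely many orbits of edges in $S$, it has finite index in $L'$.

By Theorem \ref{sun}(1), $H'$ is separable. So $H'$ is algebraic by Lemma \ref{basic}(4), and $H$ is algebraic by Lemma \ref{basic}(3).
\end{proof}

\section{Finitely generated $3$-manifold groups}\label{general}

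\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ is linear \cite{WiseLin,WY}, so (2) implies (3) by adding a faithful summand. That (3) implies (1) is standard \cite{Ber}. Lemma \ref{poly} shows that (2) implies (4), and clearly (4) implies (1).

It remains to show that a separable $H$ is algebraic. By Lemma \ref{basic}(2) and (3), we may replace $G$ by a finite index subgroup $G'$, and $H$ by $H\cap G'$. Using Scott's compact core theorem, we can therefore assume that $G=\pi_1(M)$ with $M$ compact and orientable.

\smallskip
{\bf Step I. $M$ is closed and irreducible.}
If $M$ is not geometric, apply Theorem \ref{closedcase} to a finite cover. If $M$ is hyperbolic, then $H$ is either a virtual retract or commensurable with the kernel of a virtual class \cite{AFW}, and Lemma \ref{basic} applies.

Suppose that $G$ is virtually nilpotent. We may assume that $G$ is a lattice in a real unipotent group. The Zariski closure of $H$ meets $G$ in a finite extension of $H$. It has no nontrivial algebraic characters, so it is the stabilizer of a vector by Chevalley's theorem. Now use Lemma \ref{basic}(4).

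If $M$ is a Sol manifold, we may assume that $G=\Z^2\rtimes\Z$, acting affinely on $\R^2$. The same argument applies when $H<\Z^2$. Otherwise $H$ has finite index either in $G$ or in the stabilizer of a point of $\R^2$.

In the remaining case, we may assume that $M$ is an oriented circle bundle over a closed hyperbolic surface $\Sigma$, with fiber $f$. The image $\bar H$ of $H$ in $\pi_1(\Sigma)$ is a virtual retract \cite{Sco}, so $H\langle f\rangle$ is algebraic. We are done if $H$ contains a nontrivial power of $f$. If it does not, it suffices to find a representation of a finite index subgroup containing $H\times\langle f\rangle$ that kills $H$ and is faithful on $\langle f\rangle$. When $\bar H$ has finite index, use the projection $H\times\langle f\rangle\to\langle f\rangle$. Otherwise, by \cite{Sco}, we can pass to a finite cover in which $\bar H$ is the fundamental group of a subsurface whose complementary components have positive genus. Over this subsurface, send $H$ to $1$ and $f$ to $1+E_{13}$. Extend over the complementary components by formula \eqref{heis}.

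\smallskip
{\bf Step II. $M$ is irreducible and $\partial$-irreducible, with nonempty boundary.}
We can assume that $G$ is not virtually abelian. As in \cite[Section 6.3]{Sun}, attach a hyperbolic manifold with connected totally geodesic boundary to each boundary component of genus at least $2$. Attach a one-cusped hyperbolic manifold to each boundary torus. We obtain a closed irreducible manifold $\bar M$ with $G<\pi_1(\bar M)$.

If $\bar M$ is hyperbolic, then $H$ is separable in $\pi_1(\bar M)$. Otherwise, $H$ meets the groups of the new and the enlarged pieces in geometrically finite subgroups, so these pieces do not contribute to the almost fibered surface. Hence the spirality character of $H$ is unchanged, and it is trivial when $M$ has only one piece. By \cite[Theorem 1.3]{Sun}, $H$ is again separable in $\pi_1(\bar M)$. By Step I it is algebraic in $\pi_1(\bar M)$, and hence in $G$.

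\smallskip
{\bf Step III. The general case.}
Suppose that $G$ is not covered by the previous steps and is not cyclic. The sphere and disc decomposition gives an action of $G$ on an infinite tree $T$ with trivial edge groups, whose nontrivial vertex groups are covered by Steps I and II. Let $S$ be an $H$-cocompact subtree with at least one edge. For $y\in S$, the group $H_y$ is finitely generated and separable in $G_y$. So it is the stabilizer of a vector $v_y$ in a representation of $G_y$.

By separability, each $H_y$ lies in a finite index subgroup of $G_y$ under which the $H_y$-orbits of edges of $S$ at $y$ remain distinct. Since the edge groups are trivial, these subgroups can be completed to a finite cover, as in \cite{Bur}. Thus we may assume that $H\backslash S$ embeds in $G\backslash T$. For each $y\in S$, choose a presentation of this graph of groups in which the stable letters of $H\backslash S$ lie in $H$. Killing the stable letters and the other vertex groups gives a retraction $\pi_y:G\to G_y$ with $\pi_y(H)=H_y$.

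For one edge $\eps$ in each $H$-orbit of edges of $S$, with ends $y$ and $y'$, put
$$F(g\eps)=\|\pi_y(g)^{-1}v_y-v_y\|^2+\|\pi_{y'}(g)^{-1}v_{y'}-v_{y'}\|^2 .$$
Put $F=1$ on the $G$-orbits that miss $S$. Then $F$ is algebraic and $H$-invariant. It vanishes on $S$, and is positive on every other edge that meets $S$.

For a faithful representation $\rho$ of $G$, the function $\beta(g)=\|\rho(g)-1\|^2$ gives a separating kernel. By Proposition \ref{bend}, $H$ lies in an algebraic subgroup $L$ that preserves $S$. Since $L$ acts freely on the edges of $S$, and $H$ has finitely many orbits of them, $H$ has finite index in $L$. Lemma \ref{basic}(4) finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AGM} I. Agol, D. Groves, J. Manning, {\it Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009).

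\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, {\it $3$-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BC} M. Baker, D. Cooper, {\it A combination theorem for convex hyperbolic manifolds, with applications to surfaces in $3$-manifolds}, J. Topol. 1 (2008).

\bibitem{Ber} N. Bergeron, {\it Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. 46 (2000).

\bibitem{Bow} B. Bowditch, {\it Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).

\bibitem{Bur} R. Burns, {\it On finitely generated subgroups of free products}, J. Austral. Math. Soc. 12 (1971).

\bibitem{CDW} E. Chesebro, J. DeBlois, H. Wilton, {\it Some virtually special hyperbolic $3$-manifold groups}, Comment. Math. Helv. 87 (2012).

\bibitem{CF} D. Cooper, D. Futer, {\it Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$-manifolds}, Geom. Topol. 23 (2019).

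\bibitem{Dou} S. Douba, {\it Virtually unipotent curves in some non-NPC graph manifolds}, arXiv:2101.06797.

\bibitem{DT} S. Douba, K. Tsouvalas, {\it Matrix entries, unipotents, and linearity of amalgams}, arXiv:2603.23969.

\bibitem{Ein} E. Einstein, {\it Hierarchies for relatively hyperbolic virtually special groups}, Algebr. Geom. Topol. 25 (2025).

\bibitem{HW} F. Haglund, D. Wise, {\it Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{Hall} M. Hall, {\it Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem{KV} O. Kharlampovich, A. Vdovina, {\it Quantifying separability in RAAGs via representations}, arXiv:2403.17964.

\bibitem{Liu} Y. Liu, {\it A characterization of virtually embedded subsurfaces in $3$-manifolds}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{LMP} L. Louder, D. B. McReynolds, P. Patel, {\it Zariski closures and subgroup separability}, Selecta Math. 23 (2017).

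\bibitem{MP} E. Mart\'inez-Pedroza, {\it Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

\bibitem{MM} A. Minasyan, L. Mineh, {\it Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. 25 (2025).

\bibitem{Min} L. Mineh, {\it Structure of quasiconvex virtual joins}, preprint, 2023.

\bibitem{Osin} D. Osin, {\it Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{PW} P. Przytycki, D. Wise, {\it Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018).

\bibitem{RZ} L. Ribes, P. Zalesskii, {\it On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993).

\bibitem{RW} J. H. Rubinstein, S. Wang, {\it $\pi_1$-injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998).

\bibitem{Sco} P. Scott, {\it Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978).

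\bibitem{Sha} P. Shalen, {\it Linear representations of certain amalgamated products}, J. Pure Appl. Algebra 15 (1979).

\bibitem{Sun} H. Sun, {\it A characterization on separable subgroups of $3$-manifold groups}, J. Topol. 13 (2020). Numbering follows arXiv:1805.08580.

\bibitem{WZ} H. Wilton, P. Zalesskii, {\it Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010).

\bibitem{WiseBook} D. Wise, {\it The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Studies 209, 2021.

\bibitem{WiseLin} D. Wise, {\it Linearity of graph manifold groups}, arXiv:2610.13801.

\bibitem{WY} X. Wu, S. Ye, {\it $3$-manifold groups are linear}, arXiv:2610.17608.

\end{thebibliography}

\end{document}
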